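\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\mbi}{\boldsymbol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Blow-up formulas of Nekrasov functions for $(-p)$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\ge 1$, we prove explicit bilinear differential equations for the rank two Nekrasov functions with four flavors attached to the two fixed points of a $(-p)$ curve.
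They are equations for Virasoro conformal blocks with $b_1^2+b_2^2=-p$, of the kind known for $p=1,2$.
For the pure theory of any rank, we also express partition functions of the orbifold $\frac1p(1,1)$ as integrals on moduli of sheaves on its minimal resolution.
\end{abstract}

\keywords{Nekrasov partition functions, Framed sheaves, Conformal blocks}
\subjclass[2020]{14D21, 81T40}

\maketitle

\section{Introduction}

The partition functions of Nekrasov \cite{Nek} are generating series of equivariant integrals over moduli of framed sheaves on $\PP^2$.
For another toric surface, localization writes the analogous series as a lattice sum of products of Nekrasov functions, with one factor for each fixed point \cite{GL,BMTY}.
The total space of $\mo_{\PP^1}(-p)$ has two fixed points, with tangent weights
\[
(\e_2-\e_1,\ p\e_1),\qquad (\e_1-\e_2,\ p\e_2).
\]
A relation among integrals for this surface is therefore a bilinear equation for Nekrasov functions.
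In rank two with four flavors, the two factors are essentially four-point Virasoro conformal blocks \cite{AFLT}.
Their central charges are $1+6(b_i+b_i^{-1})^2$, where $b_1^2+b_2^2=-p$.

For $p=1$, such equations are the blow-up formulas of Nakajima-Yoshioka \cite{NY1,NY3}, which gave a proof of Nekrasov's conjecture.
Bershtein-Feigin-Litvinov \cite{BFL} explained them by vertex algebras.
For $p=2$, Bershtein-Shchechkin \cite{BS} derived bilinear equations from the super Virasoro algebra, and used them to prove the expansion of the Painlev\'e VI $\tau$ function in conformal blocks.
Ordinary Donaldson invariants satisfy relations for embedded spheres of arbitrary negative square, by Fintushel-Stern \cite{FS}.
One may thus ask for bilinear equations for every $p$.
We know of no such equations for $p\ge3$ and generic $\e_1,\e_2$.

A related question concerns the orbifold $[\C^2/\mu_p]$, where $\mu_p$ acts by scalars.
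Its partition functions are sums over colored Young diagrams \cite{FMP}, and one wants to compare them with those of the resolution.
For $p=2$, a comparison including matter was proposed by Ito-Maruyoshi-Okuda \cite{IMO} and proved by Ohkawa \cite{Oh}.
For $p\ge 3$ the resolution is not crepant, and the orbifold has more topological sectors than the resolution.

We answer the first question in Theorem \ref{main}, with four flavors and with a closed formula for the differential operators.
We answer the second in Theorem \ref{orb}, for the pure theory of any rank and for every representation of $\mu_p$ at the origin.
The additional sectors correspond to loci of sheaves with unbalanced splitting type on the $(-p)$ curve.
We do not treat other quotient singularities, matter in rank greater than two, or $K$-theoretic integrals.

The paper is organized as follows.
In \S2 we outline the argument, and in \S3 we state the results.
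In \S4 we study Hecke correspondences along the $(-p)$ curve, and in \S5 we compute push-forwards by a wall-crossing formula.
The two theorems are proved in \S6 and \S7.
Appendix A contains the construction of the moduli spaces, and Appendix B the computations with Young diagrams.

\section{Outline of the paper}

\subsection{Two projections}
Let $C$ be the $(-p)$ curve.
We consider the moduli space $N$ of chains $E(-C)\subset E'\subset E$ of framed sheaves of rank two.
It is smooth, and it has two proper projections, which remember $E$ and $E'$.
Our equations say that one integral over $N$ can be computed through either projection.
This is an algebraic counterpart of the comparison in \cite{FS} of two bundles which agree away from a sphere.

\subsection{Wall-crossing}
A fiber of either projection is a Quot scheme on $C\cong\PP^1$.
We compare it with a projective space of non-zero maps to a line bundle.
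The two generating series differ by a power of $1-z$.
By localization, this reduces to the Euler transformation of Kajihara \cite{Ka}, which was interpreted as a wall-crossing formula by Ohkawa-Shiraishi \cite{OS}.

\subsection{Differential operators}
The integral over the projective space is a residue at infinity of a product of two local observables.
Each of them satisfies a difference equation, which turns its expansion at infinity into a series of differential operators.
The observable and its equation are of the type studied by Jeong-Lee-Nekrasov \cite{JLN}.
We prove the version that we need in Appendix B, by the method of \cite{Nek2}.

\section{$(-p)$ blow-up formula}

\subsection{Orbifold and resolution}
Fix $p\ge1$, and let $\Gamma=\mu_p$ act on $\C^2\subset\PP^2$ through its tautological character $\rho$.
Let $\hat\PP^2$ be the blow-up at the origin, and $\hat C$ the exceptional curve.
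We put $X=[\PP^2/\Gamma]$.
Gluing the total space of $\mo_{\PP^1}(-p)$ to $[(\PP^2\setminus 0)/\Gamma]$, we obtain a surface $S$ with a stacky line $\ell_\infty$ at infinity.
The natural map $\tau\colon[\hat\PP^2/\Gamma]\to S$ is the $p$-th root stack along the zero section $C$.

For $d\in\Z$ we define a line bundle $\mo(d)$ on $S$ by $\tau^*\mo(d)=\mo(-d\hat C)\otimes\rho^d$.
It has degree $d$ on $C$, and $\mo(C)=\mo(-p)$.
The torus $T^2$ acts on $\C^2$ with weights $\e_1,\e_2$.
We put
\[
\hbar=\e_2-\e_1,\qquad \hbar_1=\hbar,\qquad \hbar_2=-\hbar .
\]
At the fixed point $o_i\in C$, $i=1,2$, the tangent weight of $C$ is $\hbar_i$, the normal weight is $p\e_i$, and the weight of $\mo(d)$ is $-d\e_i$.

\subsection{Moduli of framed sheaves}
Fix $\mbi w\in(\Z/p)^r$.
A framed sheaf on $S$ or $X$ is a torsion free sheaf together with an isomorphism of its restriction to $\ell_\infty$ with $\bigoplus_\alpha\mo\otimes\rho^{w_\alpha}$.
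Let $M_{\mbi w}(d,c)$ be the moduli space of framed sheaves $E$ on $S$ with $\deg E|_C=d$ and $-\int_S\ch_2(E)=c$.
We put $M_{\mbi w}(d)=\bigsqcup_c M_{\mbi w}(d,c)$.

Let $\lambda\in\Z^r$ and $|\lambda|=\sum\lambda_\alpha$.
We write $\Sigma_\lambda\subset M_{\mbi w}(|\lambda|)$ for the closure of the locus where $E|_C\cong\bigoplus_\alpha\mo(\lambda_\alpha)$.
We write $M_X(\lambda,n)$ for the moduli space of framed sheaves on $X$ which have $c_2=n$ on $\PP^2$, and whose derived fiber at the origin has class $\sum_\alpha\rho^{\lambda_\alpha}$.
It depends only on $\lambda$ modulo $p$, up to order.

The spaces $M_{\mbi w}(d,c)$ and $M_X(\lambda,n)$ are smooth (Appendix A).
The torus $T^2\times T^r$ acts on them with finitely many fixed points, where $T^r$ changes the framing with weights $a_1,\dots,a_r$.
All integrals are defined by localization.
We write $e(\cdot)$ for the equivariant Euler class and $e^v$ for the character of weight $v$.

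\subsection{Partition functions}\label{subsec:part}
Let $r=2$ and $(a_1,a_2)=(a,-a)$.
Take parameters $\e,\eta$ and $\mbi m=(m_1,\dots,m_4)$, and put $P(x)=\prod_f(x+m_f)$.
For a pair $\vec Y=(Y_1,Y_2)$ of Young diagrams, we give the box $(s,t)\in Y_\alpha$ the weight $\phi=a_\alpha-(s-1)\e-(t-1)\eta$.
With $W=e^a+e^{-a}$ and $V=\sum_\phi e^\phi$, the tangent space at the corresponding framed sheaf on the plane is
\[
T_{\vec Y}=W^\vee V+e^{\e+\eta}V^\vee W-(1-e^\e)(1-e^\eta)V^\vee V .
\]
The Nekrasov function, including its classical factor, is
\[
Z(\e,\eta,a,\mbi m;q)=\sum_{\vec Y}z_{\vec Y},\qquad
z_{\vec Y}=q^{|\vec Y|-a^2/(\e\eta)}\,\frac{\prod_\phi P(\phi)}{e(T_{\vec Y})}.
\]
The pure theory is the case $P=1$.
We also need the polynomials
\[
L_d(x)=\prod_{\substack{s,t\ge0,\ s+t<d\\ s+t\equiv d\bmod p}}(x-s\e_1-t\e_2)
\prod_{\substack{s,t\ge1,\ s+t\le -d\\ s+t\equiv -d\bmod p}}(x+s\e_1+t\e_2),\qquad d\in\Z .
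\]

\subsection{Bilinear operators}\label{subsec:op}
Put $\theta=q\,d/dq$ and $g(x)=P(x)/x^2$.
Let $g_+$ be the polynomial part of $g$, and let $P_4\in\{0,1\}$ be the coefficient of $x^4$ in $P$.
We define a series $H(x)=1+\sum_{n\ge1}H_nx^{-n}$ of differential operators in $q$ by
\begin{multline}\label{Heq}
x^2H(x-\e)+q\,g(x+\e)H(x+\e)\\
=\bigl(x^2+q\,g_+(x+\e)+(1-P_4q)\,\e\eta\,\theta\bigr)H(x).
\end{multline}
The coefficient of $x^{1-n}$ expresses $n\e(1-P_4q)H_n$ in terms of $H_0=1,\dots,H_{n-1}$.
So $H$ exists, is unique, and does not depend on $a$.
We have $H_1=\eta\theta$, and the term of highest order in $H_n$ is $(\eta\theta)^n/n!$.

For an integer $n\ge0$ we put
\[
[y]_n=\prod_{s=1}^n\Bigl(y+\frac{(n+1-2s)\hbar}{2}\Bigr).
\]
The coefficients of $y^{-n}[y]_n$, as a series in $y^{-1}$, are polynomials in $n$.
This defines a Laurent series $[y]_n^{-2}$ in $y^{-1}$ for every $n\in\frac12\Z$.
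We write $\Res_y$ for the coefficient of $y^{-1}$ in the expansion at infinity, and $(x)_l=x(x+1)\cdots(x+l-1)$.

Now fix integers $j+j'=p$ and $k,k'\ge0$.
We put
\[
v_1=v_2=k-1,\qquad v_3=v_4=j'+k'-1,
\]
\[
m_f^{(i)}=m_f-(v_f+j/2)\e_i,\qquad \bar m_f=\bigl(m_f^{(1)}+m_f^{(2)}\bigr)/2 .
\]
Let $H^{(i)}$ be the series $H$ for the parameters $(\e,\eta,\mbi m)=(\hbar_i,p\e_i,\mbi m^{(i)})$.
We define
\begin{align}
D_l&=\Res_y\ \frac{[y+\bar m_1]_{k+l}\,[y+\bar m_2]_{k+l}}{[y]_{l+1-j/2}^{2}}\
H^{(1)}\Bigl(y+\frac{2l-j}{4}\hbar\Bigr)\otimes H^{(2)}\Bigl(y-\frac{2l-j}{4}\hbar\Bigr),\label{Dl}\\
D&=\sum_{l\ge0}\frac{(j'+2k')_l}{l!}\,q^l\,D_l .\label{D}
\end{align}
Here $A\otimes B$ acts on a pair of functions by $(A\otimes B)(Z_1,Z_2)=(AZ_1)(BZ_2)$.

The series in \eqref{Dl} starts with $y^{j+2k-2}$, and its coefficients are polynomials in $l$.
Hence $D$ is a bilinear differential operator whose coefficients are polynomials in $q$ and $(1-q)^{-1}$.
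It is zero if $j+2k\le0$.
Otherwise its term of highest order is a non-zero multiple of the Hirota derivative $(\e_1\theta\otimes1+\e_2\,1\otimes\theta)^{j+2k-1}$.

\subsection{Main results}
For $\mbi d=(d_1,d_2)\in\Z^2$ with $d_1+d_2=j$, we put
\[
Z^{(i)}_{\mbi d}=Z\Bigl(\hbar_i,\,p\e_i,\,a-\frac{d_1-d_2}{2}\e_i,\,\mbi m^{(i)};q\Bigr),\qquad
c_{\mbi d}=\frac{\prod_{\alpha,f}L_{d_\alpha+v_f}(a_\alpha+m_f)}{L_{d_1-d_2}(2a)\,L_{d_2-d_1}(-2a)} .
\]
For $w\in\Z/p$ we consider the $q$-adically convergent sum
\[
\mc T^{k,k'}_{j,w}(\mbi m)=q^{-j/4}\sum_{\substack{d_1+d_2=j\\ d_1\equiv w\bmod p}}
c_{\mbi d}\;D\bigl(Z^{(1)}_{\mbi d},Z^{(2)}_{\mbi d}\bigr).
\]

\begin{thm}\label{main}
For all $p\ge1$, $j\in\Z$, $k,k'\ge0$ and $w\in\Z/p$, we have
\[
\mc T^{k,k'}_{j,w}(m_1,m_2,m_3,m_4)=\mc T^{k',k}_{p-j,\,w-j}(m_3,m_4,m_1,m_2).
\]
In particular, $\mc T^{k,k'}_{j,w}=0$ for $j\ge p+2k'$.
\end{thm}

\begin{ex}
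Let $k=k'=0$.
For $j=1$ we have $D=(1-q)^{1-p}$, and for $j=2$ we have
\[
D=(1-q)^{1-p}\bigl\{p(1-q)(\e_1\theta\otimes1+\e_2\,1\otimes\theta)+(p-2)(m_1+m_2)q\bigr\}.
\]
So for $p=3$ the theorem gives
\[
q^{1/4}\sum c_{\mbi d}Z^{(1)}_{\mbi d}Z^{(2)}_{\mbi d}
=\sum c_{\mbi d}\bigl\{3(1-q)(\e_1\theta\otimes1+\e_2\,1\otimes\theta)+(m_3+m_4)q\bigr\}
\bigl(Z^{(1)}_{\mbi d},Z^{(2)}_{\mbi d}\bigr).
\]
The left sum is formed with $j=1$ and $d_1\equiv w$.
The right sum is formed with $j=2$, $d_1\equiv w-1$, and the two pairs of masses exchanged.
For instance, take $(\e_1,\e_2,a)=(1,2,\frac12)$, $\mbi m=0$ and $w=0$.
Then both sides are the same power of $q$ times $1-\frac{811}{2304}q+O(q^2)$.
\end{ex}

The second result holds in any rank.

\begin{thm}\label{orb}
Let $\mbi w\in(\Z/p)^r$, and let $\lambda\in\Z^r$ satisfy $\max\lambda_\alpha-\min\lambda_\alpha<p$.
Then for every $n$ we have
\[
\int_{M_X(\lambda,n)}1=\int_{M_{\mbi w}(|\lambda|,c)}[\Sigma_\lambda],
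\qquad c=\frac np+\frac1{2p}\sum_\alpha\lambda_\alpha^2 .
\]
\end{thm}

Every $r$-dimensional representation of $\Gamma$ comes from such a $\lambda$.
Different choices of $\lambda$ for the same representation give relations among integrals for $S$.
In rank two, the right hand side is again given by a bilinear operator.

\begin{cor}\label{cor}
Let $0<j<p$ and $\mbi w=(w,j-w)$.
Take $Z^{(i)}_{\mbi d}$ and $H^{(i)}$ for the pure theory, and put
\[
D^{\rm pure}=\Res_y\,[y]_{1-j/2}^{-2}\,H^{(1)}(y-j\hbar/4)\otimes H^{(2)}(y+j\hbar/4).
\]
Then
\[
\sum_nq^{n/p}\int_{M_X((0,j),n)}1
=q^{\frac{a^2}{p\e_1\e_2}-\frac{j^2}{4p}}
\sum_{\substack{d_1+d_2=j\\ d_1\equiv w\bmod p}}
\frac{D^{\rm pure}\bigl(Z^{(1)}_{\mbi d},Z^{(2)}_{\mbi d}\bigr)}{L_{d_1-d_2}(2a)\,L_{d_2-d_1}(-2a)} .
\]
\end{cor}

\section{Hecke correspondences}

\subsection{Restriction to the curve}
Let $\Coh(C)$ be the stack of coherent sheaves on $C$, which is smooth.
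An equation of $C$ acts injectively on a torsion free sheaf on $S$.
So the restriction to $C$ of a flat family of such sheaves is flat, and it agrees with the derived restriction.

\begin{lem}\label{smooth}
The morphism $M_{\mbi w}(d)\to\Coh(C)$, $E\mapsto E|_C$, is smooth.
\end{lem}

\begin{proof}
The source is smooth, and the differential is the first map in the exact sequence
\[
\Ext^1(E,E(-\ell_\infty))\to\Ext^1_C(E|_C,E|_C)\to\Ext^2(E,E(-\ell_\infty-C)).
\]
The last group vanishes by Lemma \ref{vanish}.
\end{proof}

\subsection{The correspondence}\label{subsec:corr}
From here to the end of \S6 we take $r=2$, $\mbi w=(w,j-w)$ and $M=M_{\mbi w}(j)$.
Let $\pi\colon N\to M$ be the relative Quot scheme of exact sequences
\begin{equation}\label{ses}
0\to B'\to E|_C\to B\to0
\end{equation}
in which $B$ has rank one.
We put $l=\deg B$.
For fixed $l$, the morphism $\pi$ is projective.

The stack of short exact sequences on $C$ is a vector bundle stack over $\Coh(C)\times\Coh(C)$.
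It is smooth, and its dimension exceeds that of the stack of middle terms by $\chi(B',B)$.
By Lemma \ref{smooth}, $N$ is therefore smooth, of dimension
\begin{equation}\label{dimN}
\dim M+\chi(B',B).
\end{equation}

Put $E'=\ker(E\to B)$.
This is a framed sheaf with $\deg E'|_C=j+p$, and $B'=E'/E(-C)$ is a rank one quotient of $E'|_C$.
Conversely, $E$ is recovered as $\ker(E'\to B')\otimes\mo(C)$.
Both constructions work in flat families.
We put
\[
\tilde E=E'\otimes\mo(-j),\qquad \tilde B=B'\otimes\mo(-j).
\]
Then $\tilde E$ lies in $\tilde M=M_{(w-j,-w)}(j')$, and $\deg\tilde B=-l$.
Thus $(E,B)\mapsto(\tilde E,\tilde B)$ identifies $N$ with the same kind of relative Quot scheme over $\tilde M$.

Let $\delta(E)=-\int_S\ch_2(E)-(\deg E|_C)^2/4p$ be the discriminant.
It does not change when $E$ is tensored with $\mo(d)$.
Since $\int_S\ch_2(B)=l+p/2$, we have
\begin{equation}\label{disc}
\delta(\tilde E)-j'/4=\delta(E)-j/4+l .
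\end{equation}

\section{Wall-crossing on the curve}

\subsection{Euler transformation}
For $x=(x_1,\dots,x_n)$, put $\Delta(x)=\prod_{\beta<\beta'}(x_\beta-x_{\beta'})$.
Take further variables $x_0$ and $\mu_0,\dots,\mu_n$.
We use the following identity.
It is the classical limit of the case of dimensions $(n,1)$ of Kajihara's transformation \cite[Theorem 1.1]{Ka}:
\begin{multline}\label{kaj}
\sum_{\gamma\in\Z_{\ge0}^n}z^{|\gamma|}\frac{\Delta(x+\gamma)}{\Delta(x)}
\prod_{\beta=1}^n\prod_{f=0}^n\frac{(x_\beta-\mu_f)_{\gamma_\beta}}{(1+x_\beta-x_f)_{\gamma_\beta}}\\
=(1-z)^{1+\sum_{f=0}^n(\mu_f-x_f)}\sum_{t\ge0}z^t\prod_{f=0}^n\frac{(1-x_0+\mu_f)_t}{(1-x_0+x_f)_t}.
\end{multline}

\subsection{Push-forward formula}
Put $U=\mo(k-1)\otimes(e^{m_1}+e^{m_2})$.
From now on $\chi$ denotes the equivariant Euler characteristic, which is a virtual bundle in families.
Euler classes of virtual bundles twisted by $e^{m_f}$ are expanded in powers of $m_f^{-1}$.
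For a fixed point $E\in M$, let $Q_l(E)$ be the restriction to $E$ of $\pi_*\,e(\chi(C,B\otimes U))$, where we push forward from the part of $N$ on which $\deg B=l$.

\begin{prop}\label{wc}
Define $R_l(E)$ by the equality of Laurent series
\[
\sum_l z^lQ_l(E)=(1-z)^{j+2k}\sum_lz^lR_l(E).
\]
Then for $l\ge0$ we have
\begin{equation}\label{Rl}
R_l(E)=\Res_x\frac{e\bigl(e^x\,\chi(C,\mo(l)\otimes U)\bigr)}{e\bigl(e^x\,\chi(E|_C,\mo_C(l))\bigr)} .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Reduction to sums of line bundles.}
Over the space $M_{\mbi w}(j,c)$ containing $E$, take $s\gg0$ and the equivariant resolution
\[
0\to F_1\to F_0\to E|_C\to0,\qquad F_0=H^0(E|_C\otimes\mo(s))\otimes\mo_C(-s).
\]
On each fiber, $F_1$ is a sum of copies of $\mo_C(-s-1)$.
The relative Quot scheme $\Quot_l(F_0)$ of quotients $B$ of rank one and degree $l$ is smooth, and $\Hom(F_1,B)$ is a vector bundle on it.
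The zero scheme of its natural section is the degree $l$ part of $N$, which has the expected dimension by \eqref{dimN}.
Restricting to $E$, we get
\[
Q_l(E)=\int_{\Quot_l(F_0)}e(\chi(B\otimes U_0)),\qquad U_0=U|_C\oplus F_1^\vee .
\]
The bundles $F_0$ and $U_0$ have the same rank, say $n+1$, and
\begin{equation}\label{degs}
\deg F_0+\deg U_0+2=j+2k .
\end{equation}

Let $\PP_l$ be the space of lines in $\Hom(F_0,\mo_C(l))$, and put
\[
R'_l=\int_{\PP_l}e\bigl(\mo_{\PP_l}(1)\otimes\chi(\mo_C(l)\otimes U_0)\bigr).
\]
For $l\ge0$ the integrand is the Euler class of a vector bundle, because $k\ge0$.
In this case the usual residue formula for a projective space shows that $R'_l$ is the right hand side of \eqref{Rl}.
It is therefore enough to prove
\begin{equation}\label{claim}
\sum_lz^lQ_l(E)=(1-z)^{\deg F_0+\deg U_0+2}\sum_lz^lR'_l .
\end{equation}
Both sides consist of integrals over smooth projective varieties.
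So we may let a larger torus scale all line bundle summands of $F_0$ and $U_0$ independently, and specialize afterwards.

\emph{Step 2. Localization.}
Write $F_0=\bigoplus_{\beta=0}^nA_\beta$.
The fixed points of $\bigsqcup_l\Quot_l(F_0)$ are the quotients with kernel
\[
K=\bigoplus_{\beta\ne\alpha}A_\beta(-\gamma_\beta o_1-\gamma'_\beta o_2),
\]
where $0\le\alpha\le n$ and $\gamma_\beta,\gamma'_\beta\ge0$.
The tangent space is $\chi(K,B)$.
The fixed points of $\bigsqcup_l\PP_l$ are the maps $F_0\to A_\alpha\to A_\alpha(to_1+t'o_2)$ with $t,t'\ge0$.

We prove \eqref{claim} for each $\alpha$ separately, and take $\alpha=0$.
The terms with $\gamma=\gamma'=0$ and with $t=t'=0$ are equal, because $\Quot_{-s}(F_0)=\PP_{-s}$.
After division by this common term, each side is a product of one series for $o_1$ and one for $o_2$.

Consider $o_i$, and write $\gamma,t$ for the multiplicities there.
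Let $-\hbar_ix_\beta$ be the weight of $A_\beta$ at $o_i$, and let $\hbar_i\mu_0,\dots,\hbar_i\mu_n$ be the weights of $U_0$.
The torsion of $B$ at $o_i$ has the weights $-\hbar_i(x_\beta+h)$, for $0\le h<\gamma_\beta$.
The powers of $\hbar_i$ cancel, and the series for the Quot scheme is
\[
\sum_\gamma(-z)^{|\gamma|}\prod_{\beta=1}^n
\frac{\prod_{f=0}^n(x_\beta-\mu_f)_{\gamma_\beta}}
{(1+x_\beta-x_0)_{\gamma_\beta}\prod_{\beta'=1}^n(x_\beta-x_{\beta'}-\gamma_{\beta'})_{\gamma_\beta}} .
\]
Grouping the factors for $(\beta,\beta')$ and $(\beta',\beta)$, we have
\[
\prod_{\beta,\beta'=1}^n(x_\beta-x_{\beta'}-\gamma_{\beta'})_{\gamma_\beta}
=(-1)^{|\gamma|}\frac{\Delta(x)}{\Delta(x+\gamma)}\prod_{\beta,\beta'=1}^n(1+x_\beta-x_{\beta'})_{\gamma_\beta}.
\]
So this series is the left hand side of \eqref{kaj}.

The quotient $A_0(to_i)/A_0$ has the weights $\hbar_i(h-x_0)$, for $1\le h\le t$.
So the series for the projective spaces is the sum over $t$ on the right hand side of \eqref{kaj}.

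Finally, the degree of an equivariant line bundle on $C$ is the sum over $i$ of its weight at $o_i$ divided by $\hbar_i$.
Hence the two exponents of $1-z$ add up to $2+\deg U_0+\deg F_0$.
This proves \eqref{claim}, and the proposition follows from \eqref{degs}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Matter classes}
For a framed sheaf $E$ we put $\mc V(E)=-\chi(S,E(-\ell_\infty))$.
Let $U$ be as above, and let $U'=\mo(j'+k'-1)\otimes(e^{m_3}+e^{m_4})$.
We define
\[
I_l=\sum_Eq^{\delta(E)-j/4}\,\frac{e(\mc V(E\otimes U))\,e(\mc V(E\otimes U'))}{e(T_EM)}\,R_l(E),
\]
where $E$ runs over the fixed points of $M$.
Let $\tilde U,\tilde U',\tilde I_l$ be the corresponding objects for the data on the right hand side of Theorem \ref{main}.
They belong to $\tilde M$, and
\[
\tilde U=\mo(k'-1)\otimes(e^{m_3}+e^{m_4}),\qquad
\tilde U'=\mo(j+k-1)\otimes(e^{m_1}+e^{m_2}).
\]

On $N$ we consider the class
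\[
\Omega=e(\mc V(E'\otimes U))\,e(\mc V(E\otimes U')).
\]
We have $E/E'=B$ and $E'(C)/E=B'(C)$.
We also have $E'\otimes U=\tilde E\otimes\tilde U'$ and $E'(C)\otimes U'=\tilde E\otimes\tilde U$.
Hence $\Omega$ has the two expressions
\begin{align*}
\Omega&=e(\mc V(E\otimes U))\,e(\mc V(E\otimes U'))\,e(\chi(B\otimes U))\\
&=e(\mc V(\tilde E\otimes\tilde U))\,e(\mc V(\tilde E\otimes\tilde U'))\,e(\chi(\tilde B\otimes\tilde U)).
\end{align*}

\subsection{Comparison of the two projections}
Let $J$ be the sum of $q^{\delta(E)-j/4}z^l\int\Omega$ over the components of $N$.
By \eqref{disc} we have
\[
q^{\delta(E)-j/4}z^l=q^{\delta(\tilde E)-j'/4}(q/z)^{\deg\tilde B}
=(q/z)^{\delta(E)-j/4}\,z^{\delta(\tilde E)-j'/4}.
\]
Discriminants of fixed points are non-negative by \eqref{deltafix}.
So $J$ is a monomial times a power series in $z$ and $q/z$, and it may be multiplied by arbitrary powers of $1-z$ and $1-q/z$.

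We apply Proposition \ref{wc} to $N\to M$ and to $N\to\tilde M$.
This gives
\[
(1-z)^{j+2k}\sum_lz^lI_l=J=(1-q/z)^{j'+2k'}\sum_l(q/z)^l\tilde I_l .
\]
We divide by $(1-z)^{j+2k}(1-q/z)^{j'+2k'}$ and take the coefficient of $z^0$, keeping $q$ fixed.
The result is
\begin{equation}\label{key}
\sum_{l\ge0}\frac{(j'+2k')_l}{l!}\,q^lI_l=\sum_{l\ge0}\frac{(j+2k)_l}{l!}\,q^l\tilde I_l .
\end{equation}
Only non-negative $l$ occur here, so \eqref{Rl} applies to every term.

\subsection{Evaluation of the residues}\label{subsec:eval}
Let $E$ be the fixed point with data $(\mbi d,\vec Y^1,\vec Y^2)$.
We use the notation $E_{\vec Y}$, $e_x$ and $f_{\vec Y}$ of Appendix \ref{subsec:diff}, where the parameters at $o_i$ are those of $Z^{(i)}_{\mbi d}$.
The derived fiber of $E$ at $o_i$ is $e^{-j\e_i/2}E_{\vec Y^i}$.
Put
\[
x_i=x-(l-j/2)\e_i,\qquad y=(x_1+x_2)/2 .
\]
Then $x_1=y+(2l-j)\hbar/4$ and $x_2=y-(2l-j)\hbar/4$.
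Localization on $C$ gives
\[
e^x\chi(E|_C,\mo_C(l))
=2e^y\,\frac{\sinh((l+1-j/2)\hbar/2)}{\sinh(\hbar/2)}
+\sum_{i=1,2}e^{x_i}\,\frac{E_{\vec Y^i}^\vee-2}{1-e^{-\hbar_i}} .
\]
So the inverse of the denominator of \eqref{Rl} has the expansion
\[
[y]_{l+1-j/2}^{-2}\,f_{\vec Y^1}(x_1)\,f_{\vec Y^2}(x_2).
\]
The weights of $H^0(C,\mo(l+k-1))$ are $-s\e_1-t\e_2$ with $s,t\ge0$ and $s+t=l+k-1$.
So the numerator of \eqref{Rl} is $[y+\bar m_1]_{k+l}[y+\bar m_2]_{k+l}$.

We sum over $\vec Y^1$ and $\vec Y^2$ by Propositions \ref{fixed} and \ref{tq}.
For $l\ge0$ we obtain
\[
I_l=q^{\frac{a^2}{p\e_1\e_2}-\frac j4}\sum_{\mbi d}c_{\mbi d}\,D_l\bigl(Z^{(1)}_{\mbi d},Z^{(2)}_{\mbi d}\bigr).
\]
The same formula holds for $\tilde I_l$ with its own data.
Thus \eqref{key} is the identity of Theorem \ref{main}, multiplied by $q^{a^2/(p\e_1\e_2)}$.
If $j\ge p+2k'$, then $j'+2k'\le0$ and the operator on the right hand side is zero.
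\qed

\section{Proof of Theorem \ref{orb}}

\subsection{A common open subset}
Let $r_s$ be the multiplicity of $\rho^s$ in $\sum_\alpha\rho^{\lambda_\alpha}$.
Let $N_\lambda$ be the moduli space of $\Gamma$-equivariant framed sheaves $\mc E$ on $\hat\PP^2$ with $c_2=n$, such that the $\rho^s$-part of $\mc E|_{\hat C}$ has rank $r_s$ and degree $0$ for every $s$.
It is smooth by Appendix A.

A torsion free sheaf whose restriction to $\hat C$ is a trivial bundle is the pull-back of a sheaf which is locally free at the origin.
So $N_\lambda$ and $M_X(\lambda,n)$ have a common open subset $N^\circ$, consisting of such sheaves.

\begin{lem}\label{dense}
The set $N^\circ$ is dense in $N_\lambda$ and in $M_X(\lambda,n)$.
\end{lem}

\begin{proof}
As in Lemma \ref{smooth}, restriction to $\hat C$ is a smooth morphism from $N_\lambda$ to the product over $s\in\Z/p$ of the stacks of sheaves on $\PP^1$ of rank $r_s$ and degree $0$.
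In each factor the trivial bundle is open and dense.
This proves the first assertion.

For the second, take $\mc G\in M_X(\lambda,n)$ and a minimal equivariant resolution at the origin
\[
0\to\mo\otimes A_1\xrightarrow{\ \varphi\ }\mo\otimes A_0\to\mc G\to0,\qquad\varphi(0)=0 .
\]
Since $A_0-A_1=\sum\rho^{\lambda_\alpha}$, there is an equivariant injection $\iota\colon A_1\to A_0$.
It defines an invariant section of $\mc Ext^1(\mc G,\mc G)$ supported at the origin.
By Lemma \ref{vanish}, this section lifts to the tangent space $\Ext^1(\mc G,\mc G(-\ell_\infty))^\Gamma$.

The moduli space is smooth, so the lift is tangent to an arc $\mc G_t$.
Along this arc the presentation deforms to a matrix $\varphi_t$ with $\varphi_t(0)=t\iota+O(t^2)$.
Hence the generic member of the arc is locally free at the origin.
\end{proof}

\subsection{Comparison of integrals}
By \cite[\S\S2--3]{NY1}, both $M_X(\lambda,n)$ and $N_\lambda$ have proper equivariant morphisms to the Uhlenbeck space $M_0(r,n)$, which has a single fixed point.
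The two morphisms agree on $N^\circ$.
By Lemma \ref{dense}, the two fundamental cycles have the same push-forward, so
\[
\int_{M_X(\lambda,n)}1=\int_{N_\lambda}1 .
\]

Put $s_0=\min\lambda_\alpha$, and consider the chain $E_s=\tau_*(\mc E(-s\hat C))$ of Appendix A.
The map $\mc E\mapsto E=E_{s_0}$ identifies $N_\lambda$ with a relative scheme of filtrations of $E|_C$.
The graded pieces $E_s/E_{s+1}$, for $s_0\le s<s_0+p$, have rank $r_s$ and degree $sr_s$.
In particular this map is projective.

All $\lambda_\alpha$ lie in the interval $[s_0,s_0+p)$, so $\deg E|_C=|\lambda|$.
Over $N^\circ$, the sheaves $\tau^*E$ and $\mc E$ agree away from $\hat C$.
Near $\hat C$ they are $\bigoplus\mo(-\lambda_\alpha\hat C)$ and $\mo^{\oplus r}$.
Hence $-\int_S\ch_2(E)=c$.

A point of $N_\lambda$ lies in $N^\circ$ exactly when $E_s/E_{s+1}\cong\mo_C(s)^{\oplus r_s}$ for all $s$.
In that case the filtration is the Harder-Narasimhan filtration, and $E|_C\cong\bigoplus\mo(\lambda_\alpha)$.
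Conversely, a sheaf with this splitting type has exactly one such filtration.
So $N^\circ$ maps bijectively onto the locus of splitting type $\lambda$.
By Lemma \ref{dense}, the push-forward of $[N_\lambda]$ is $[\Sigma_\lambda]$.
This proves Theorem \ref{orb}.
\qed

\subsection{Proof of Corollary \ref{cor}}
For $\lambda=(0,j)$, the spaces $N_\lambda$ form the part of $N$ on which $l=0$.
In Proposition \ref{wc}, both $Q_l(E)$ and $R_l(E)$ have degree at most $l+k$ in each of $m_1,m_2$.
Take $k=0$, and compare the coefficients of $z^0$ as $m_1,m_2\to\infty$.
The terms $R_l(E)$ with $l<0$ tend to zero, and we get
\[
[\Sigma_\lambda]\big|_E=\Res_x\ e\bigl(e^x\chi(E|_C,\mo_C)\bigr)^{-1}.
\]
We now compute as in \S\ref{subsec:eval}, with $P=1$.
Since $n/p=\delta(E)-j^2/4p$, Theorem \ref{orb} gives the assertion.
\qed

\appendix

\section{Construction of framed moduli}

By \cite[\S\S2--3]{NY1}, framed torsion free sheaves on $\PP^2$ or $\hat\PP^2$ with given Chern classes have a smooth quasi-projective fine moduli space, with finitely many torus fixed points.
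Let $\Gamma$ act on the surface, and on the framing through $\bigoplus\rho^{w_\alpha}$.
Framed sheaves have no non-trivial automorphisms.
So the $\Gamma$-fixed locus is a fine moduli space of equivariant framed sheaves, and it is smooth.
The spaces $M_X(\lambda,n)$ and $N_\lambda$ are open and closed in such fixed loci.

We use the equivalence between sheaves on a root stack and parabolic sheaves \cite{BV}.
It sends an equivariant torsion free sheaf $\mc E$ on $\hat\PP^2$ to the chain of torsion free sheaves on $S$ given by
\[
E_s=\tau_*(\mc E(-s\hat C)),\qquad E_{s+1}\subset E_s,\qquad E_{s+p}=E_s(-C).
\]
Every such chain occurs, and the equivalence respects flat families.
The quotient $E_s/E_{s+1}$ is the $\rho^s$-part of $\mc E|_{\hat C}$, tensored with $\mo_C(s)$.

The sheaves $\tau^*E$ are those for which $\Gamma$ acts trivially on $\mc E|_{\hat C}$.
This condition is open and closed, since the isotypic parts of $\mc E|_{\hat C}$ form flat families.
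We obtain the smooth fine moduli spaces $M_{\mbi w}(d,c)$, with tangent spaces $\Ext^1(E,E(-\ell_\infty))$.
They are the moduli of framed sheaves on stacky Hirzebruch surfaces considered in \cite{BPT}.

\begin{lem}\label{vanish}
For a framed sheaf $\mc E$ on $\hat\PP^2$ and any $s\in\Z$, we have
\[
\Hom(\mc E,\mc E(-\ell_\infty+s\hat C))=\Ext^2(\mc E,\mc E(-\ell_\infty+s\hat C))=0 .
\]
For a framed sheaf $\mc G$ on $\PP^2$, we have $H^2(\mc Hom(\mc G,\mc G)(-\ell_\infty))=0$.
\end{lem}

\begin{proof}
By Serre duality, each of these groups or its dual is a space of maps between torsion free sheaves.
On a general line, the source is trivial and the target is a sum of line bundles of negative degree.
So every such map is zero.
\end{proof}

The corresponding groups on $S$ and $X$ are the $\Gamma$-invariant parts of these.

\section{Combinatorial description of partition functions}

\subsection{Fixed points}
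The following description is standard.
See \cite[\S3]{NY1} for $p=1$, \cite[Appendix B]{Oh} for $p=2$, and \cite{BPT} for general $p$.

The fixed points of $M$ are the sheaves $E=\bigoplus_\alpha I_\alpha\otimes\mo(d_\alpha)\,e^{a_\alpha}$ with $d_1+d_2=j$ and $d_1\equiv w \bmod p$.
Here $I_\alpha$ is the monomial ideal given by a Young diagram $Y^i_\alpha$ at each $o_i$.
We have
\begin{equation}\label{deltafix}
\delta(E)=(d_1-d_2)^2/4p+|\vec Y^1|+|\vec Y^2| .
\end{equation}

\begin{prop}\label{fixed}
Let $z_{\vec Y^i}$ be the term of $Z^{(i)}_{\mbi d}$ indexed by $\vec Y^i$.
Then
\[
q^{\delta(E)}\,\frac{e(\mc V(E\otimes U))\,e(\mc V(E\otimes U'))}{e(T_EM)}
=q^{\frac{a^2}{p\e_1\e_2}}\,c_{\mbi d}\,z_{\vec Y^1}z_{\vec Y^2}.
\]
The same holds for the pure theory, with the numerators of the fraction and of $c_{\mbi d}$ omitted.
\end{prop}

\begin{proof}
Let $X_1,X_2$ be the coordinates on $\C^2$.
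The line bundle $\mo(-d\hat C-\ell_\infty)$ on $\hat\PP^2$ has only first cohomology.
For $d\ge0$ it has the basis $X_1^sX_2^t$ with $s,t\ge0$ and $s+t<d$.
For $d<0$ it has the basis $X_1^{-s}X_2^{-t}$ with $s,t\ge1$ and $s+t\le-d$.
After twisting by $\rho^d$, the invariant monomials are those of degree congruent to $d$.
Therefore $e(e^x\mc V(\mo(d)))=L_d(x)$.

Now substitute $[I_\alpha]=[\mo]-[\mo/I_\alpha]$ into $T_EM=-\chi(E,E(-\ell_\infty))$ and into the matter classes.
The terms which involve only line bundles give $c_{\mbi d}$.
The other terms are supported at $o_1$ and $o_2$.
At $o_i$ they are the terms for the plane, with framing weights $a_\alpha-d_\alpha\e_i$ and masses $m_f-v_f\e_i$.
We add $j\e_i/2$ to the framing weights and subtract it from the masses.
This changes nothing, and gives the parameters of $Z^{(i)}_{\mbi d}$.

The powers of $q$ agree by \eqref{deltafix} and the identity
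\[
-\sum_{i=1,2}\frac{(a-(d_1-d_2)\e_i/2)^2}{p\e_i\hbar_i}=-\frac{a^2}{p\e_1\e_2}+\frac{(d_1-d_2)^2}{4p}.
\qedhere
\]
\end{proof}

\subsection{The difference equation}\label{subsec:diff}
Let $A=\sum_{n\ge0}A_n$ be a power series in the equivariant parameters, with $A_n$ homogeneous of degree $n$ and $A_0\in\Z$.
We put
\[
e_x(A)=x^{A_0}\exp\sum_{n\ge1}(-1)^{n-1}(n-1)!\,A_n\,x^{-n}.
\]
This is multiplicative, and $e_x(e^vA)=e_{x+v}(A)$.
If $A$ is a virtual character, then $e_x(A)$ is the expansion of $e(e^xA)$ at infinity.

In the notation of \S\ref{subsec:part}, the derived fiber at the origin of the sheaf indexed by $\vec Y$ is $E_{\vec Y}=W-(1-e^{-\e})(1-e^{-\eta})V$.
We put
\begin{align*}
\mc Y_{\vec Y}(x)&=e(e^xE_{\vec Y}^\vee)=(x^2-a^2)\prod_\phi\frac{(x-\phi+\e)(x-\phi+\eta)}{(x-\phi)(x-\phi+\e+\eta)},\\
f_{\vec Y}(x)&=e_x\Bigl(\frac{2-E_{\vec Y}^\vee}{1-e^{-\e}}\Bigr)=1+O(x^{-1}).
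\end{align*}
Then
\begin{equation}\label{fY}
x^2f_{\vec Y}(x-\e)=\mc Y_{\vec Y}(x)f_{\vec Y}(x),\qquad
\mc Y_{\vec Y}(x)=x^2+u_{\vec Y}+O(x^{-1}),
\end{equation}
where $u_{\vec Y}=\e\eta|\vec Y|-a^2$.
Note that $u_{\vec Y}z_{\vec Y}=\e\eta\,\theta z_{\vec Y}$.

\begin{prop}\label{tq}
We have $\sum_{\vec Y}z_{\vec Y}f_{\vec Y}(x)=H(x)Z$.
\end{prop}

\begin{proof}
The zeros of $\mc Y_{\vec Y}$ are the weights $\phi$ of the addable boxes.
Its poles are the points $\phi-\e-\eta$ for the removable boxes.
All of them are simple.

Let $\vec Y^+$ be obtained from $\vec Y$ by adding a box of weight $\phi$.
The formula for the tangent space gives
\[
T_{\vec Y^+}-T_{\vec Y}=e^\phi E_{\vec Y^+}^\vee+e^{\e+\eta-\phi}E_{\vec Y}.
\]
From this and the definitions we get
\[
\frac{z_{\vec Y^+}}{z_{\vec Y}}=\frac{qP(\phi)}{\mc Y_{\vec Y^+}(\phi)\,\mc Y_{\vec Y}(\phi-\e-\eta)},\qquad
\frac{f_{\vec Y^+}(x)}{f_{\vec Y}(x)}=\frac{x-\phi+\e+\eta}{x-\phi+\e}.
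\]
The residues at $t=\phi$ of $\mc Y_{\vec Y^+}(t-\e-\eta)$ and of $1/\mc Y_{\vec Y}(t)$ are respectively
\[
-\frac{\e\eta}{\e+\eta}\,\mc Y_{\vec Y}(\phi-\e-\eta),\qquad
\frac{\e\eta}{\e+\eta}\,\frac1{\mc Y_{\vec Y^+}(\phi)} .
\]
Hence the poles in $t$ of
\[
\Phi(t)=\sum_{\vec Y}z_{\vec Y}f_{\vec Y}(x)
\Bigl\{(t-x-\e)\,\mc Y_{\vec Y}(t-\e-\eta)+q\,(t-x-\e-\eta)\frac{P(t)}{\mc Y_{\vec Y}(t)}\Bigr\}
\]
cancel in pairs, at each order in $q$.
So $\Phi(t)$ is equal to its polynomial part in $t$.

We compute $(\Phi(x+\e+\eta)-\Phi(x+\e))/\eta$ in two ways.
By the definition of $\Phi$ and \eqref{fY}, it is
\[
\sum_{\vec Y}z_{\vec Y}\bigl\{x^2f_{\vec Y}(x-\e)+q\,g(x+\e)f_{\vec Y}(x+\e)\bigr\}.
\]
On the other hand, the polynomial parts of $\mc Y_{\vec Y}(t)$ and of $P(t)/\mc Y_{\vec Y}(t)$ are $t^2+u_{\vec Y}$ and $g_+(t)-P_4u_{\vec Y}$.
Their remaining terms contribute to the polynomial part of $\Phi$ only a constant in $t$, which cancels in the difference.
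This gives
\[
\sum_{\vec Y}z_{\vec Y}\bigl\{x^2+q\,g_+(x+\e)+(1-P_4q)u_{\vec Y}\bigr\}f_{\vec Y}(x).
\]

Thus $\sum z_{\vec Y}f_{\vec Y}(x)=Z+O(x^{-1})$ satisfies the equation \eqref{Heq}.
The series $H(x)Z$ satisfies the same equation, and a solution is determined by its constant term.
\end{proof}

\end{document}
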